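\documentclass{ws-procs9x6}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Minimax adaptive detection of chirps in presence of arbitrary non stationarities and unknown non linearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\abstracts{Adaptive whitening is designed for noise that changes slowly, and its effect on non linear noise is known mainly from simulations. We find the best sensitivity that can be guaranteed for a weak chirp in sign symmetric noise with short memory, when the noise may be non linear and may change arbitrarily from one sample to the next. It is given by Wiener's formula, with the inverse power spectrum replaced by a Fisher information spectrum of the time averaged noise. A least squares filter with a forgetting factor attains this limit without a noise model, and its false alarm probability is bounded at every finite length. No detector can guarantee more, for false alarm probabilities down to $\exp(-N^{1/6})$, where $N$ is the length of the signal. In ARCH noise the filter is strictly more sensitive than whitening with the exact instantaneous variance.}

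\section{Non linear adaptive filter and arbitrary non stationarities}

Consider $2N$ samples of a detector output, made of noise $y$ and possibly of a chirp with amplitude $A$ and arrival time $\tau=\lfloor sN\rfloor$, $0\le s<1$:
\begin{equation}
x_n=y_n+A\,h_{n-\tau},\qquad
h_n=N^{-1/2}a(n/N)\cos\big(N\phi(n/N)+\phi_0\big).
\end{equation}
We set $h_n=0$ outside $1\le n\le N$ and $y_n=0$ outside the record. The envelope $a\not\equiv0$ and the frequency $\omega=\phi'$ are $C^1$ on $[0,1]$, with $|a|\le1$, $0<\omega<\pi$ and $\omega'>0$. In stationary Gaussian noise with power spectral density (PSD) $S$, the Wiener filter has asymptotic signal to noise ratio (SNR) $A\rho$, where
\begin{equation}\label{wiener}
\rho^2=\frac12\int_0^1\frac{a(v)^2}{S(\omega(v))}\,dv .
\end{equation}

Cella, Cuoco and Guidi\cite{ccg} showed by simulation that a whitening filter with a forgetting factor $\lambda<1$ follows a modulated noise level and reduces the spikes of an ARCH process. They suggested that this could lower the false alarm probability. Later methods correct slow drifts of the PSD, by rescaling the filter output\cite{zackay,mozzon} or by updating the whitening filter.\cite{kb} Non Gaussian noise has been treated with locally optimal statistics\cite{kassam,allen} and with a learned score function.\cite{legin} The closest method to ours learns a non linear transformation that maximizes the linear Fisher information.\cite{zs} Efficient adaptive procedures are known for stationary ARCH type models\cite{dkw} and for piecewise smooth variances.\cite{xp} For arbitrary variances, near optimal error bounds are known for the mean of independent Gaussian samples.\cite{han} We know of no earlier result that gives the exact detection limit for dependent noise with arbitrary non stationarity.

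\subsection{The noise and its Fisher spectrum}

The law of the noise may depend on $N$. We call it \emph{admissible} if
\begin{itemize}
\item[(i)] $y$ and $-y$ have the same law;
\item[(ii)] $\beta(k)\le C_0e^{-c_0k}$, for fixed constants that the filter need not know.
\end{itemize}
Here $\beta(k)$ is the largest total variation distance, over $n$, between the joint law of $(y_i)_{i\le n}$ and $(y_i)_{i>n+k}$ and the product of their laws. Nothing is assumed on how the noise changes with time, or on its moments.

Let $T$ be the shift, $(Ty)_k=y_{k+1}$. The \emph{profile} of the noise is a family of laws $\mathsf P_t$, $0\le t\le2$, on two sided sequences such that
\begin{equation}\label{profile}
\frac1N\sum_{1\le n\le tN}\mathsf E f(T^ny)\longrightarrow\int_0^t\mathsf E_{t'}f\,dt'
\end{equation}
for every $t$ and every bounded continuous function $f$ of finitely many samples. If the samples are tight, a profile exists along a subsequence by Prokhorov's theorem. For almost every $t$ the law $\mathsf P_t$ is stationary and symmetric. It is only a time average, and the true noise need not resemble it at any instant. The use of such an average as a benchmark comes from compound decision theory.\cite{robbins,dude}

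Call $F$ \emph{smooth} if it depends on finitely many samples and is bounded with bounded continuous derivatives $\partial_kF=\partial F/\partial y_k$. We assume that the profile has finite Fisher information. This means that there are \emph{scores} $\chi_t$ with
\begin{equation}\label{score}
\mathsf E_t\,\partial_0F=\mathsf E_t[F\chi_t]\quad\text{for all smooth }F,\qquad \int_0^2\mathsf E_t\chi_t^2\,dt<\infty .
\end{equation}
By Gaussian integration by parts, this always holds if the noise contains an independent white Gaussian component of fixed variance, such as shot noise.

The \emph{Fisher spectrum} $\mathcal J_t(\omega)$ is the spectral density of the score:
\begin{equation}
\gamma_k(t)=\mathsf E_t[\chi_t\cdot\chi_t\circ T^k]=\int_{-\pi}^{\pi}\mathcal J_t(\omega)e^{ik\omega}\frac{d\omega}{2\pi}.
\end{equation}
Lemma~\ref{spec} shows that it exists and is at least the inverse PSD. In place of eq.~(\ref{wiener}) we define, for almost every $s$,
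\begin{equation}\label{rho}
\rho(s)^2=\frac12\int_0^1a(v)^2\,\mathcal J_{s+v}(\omega(v))\,dv .
\end{equation}

\subsection{The filter}

Let $\vartheta_1,\vartheta_2,\dots$ list the rational sequences with finite support, and put
\begin{equation}
u_i(x)=2^{-i}(1+\|\vartheta_i\|_1)^{-2}\sin(\vartheta_i\cdot x).
\end{equation}
The filter uses the vector of channels $u=(u_1,\dots,u_d)$, which depends on $x_{-m},\dots,x_m$ for some $m$. Only three properties matter. The channels are odd. They satisfy $|u|\le1$, $\sum_k|\partial_ku|\le1$ and $\sum_{k,l}|\partial_k\partial_lu|\le1$. Finally, by uniqueness of the Fourier transform, the $u_i$ span a dense set of odd functions in $L^2$ of any symmetric law.

Divide the support of the template into $B=\lfloor N/(L+g)\rfloor$ blocks of $L$ samples, separated by gaps of $g$ samples. Let $I_j$ be the set of $n$ such that $[n-m,n+m]$ lies in block $j$. We correlate each channel with the template, and also compute its response to a weak signal:
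\begin{equation}
U_j=\sum_{n\in I_j}h_n\,u(T^{n+\tau}x),\quad
D_j=\sum_{n\in I_j}\sum_k h_nh_{n+k}\,(\partial_ku)(T^{n+\tau}x).
\end{equation}
Thus $D_j$ is the derivative of $U_j$ along the signal. With $\kappa=L/N$ and $\mu=1-\lambda$, the weights of the channels are $\theta_j=R_j^{-1}r_j$, where
\begin{equation}\label{rls}
R_j=\lambda R_{j-1}+U_jU_j^{\mathsf T}+\varepsilon\kappa\mathbf 1,\qquad r_j=\lambda r_{j-1}+D_j ,
\end{equation}
starting from $R_0=(\varepsilon\kappa/\mu)\mathbf 1$ and $r_0=0$. This is a least squares recursion with forgetting factor $\lambda$. Its cost is the score matching cost\cite{hyv} along the template,
\begin{equation}
c_j(\theta)=(\theta\cdot U_j)^2-2\,\theta\cdot D_j+\varepsilon\kappa|\theta|^2 .
\end{equation}
The output, its variance and its response are
\begin{equation}
Z=\sum_jZ_j,\quad V=\sum_jZ_j^2,\quad \mathcal D=\sum_j\theta_{j-1}\cdot D_j,
\end{equation}
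with $Z_j=\theta_{j-1}\cdot U_j$. For the threshold we use a sign randomization test.\cite{crs} With independent fair signs $\zeta_j$, we declare a detection when
\begin{equation}\label{test}
p=\mathrm{Prob}_\zeta\Big(\sum_j\zeta_jZ_j\ge Z\Big)\le\alpha .
\end{equation}
By Hoeffding's inequality $p\le e^{-Z^2/2V}$ when $Z>0$, which gives a simple conservative version. For the asymptotic results we take
\begin{equation}\label{tuning}
L=\lceil N^{1/5}\rceil,\quad g=\Big\lceil\frac{L}{\log N}\Big\rceil,\quad \mu=N^{-1/2},\quad\varepsilon=\frac1{\log N},
\end{equation}
and let $d\to\infty$ in any way such that $m=o(L)$.

\subsection{Results}

\begin{theorem}\label{fa}
For every $N$, every template and arrival time, and every noise satisfying (i), the false alarm probability is at most $\alpha+B\beta(g)$.
\end{theorem}

Let $\Phi$ be the normal distribution function and $\Phi(-z)=\alpha$. Take $A=\nu z$ with $\nu>0$ fixed. The next two theorems hold in each of two regimes:
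\begin{itemize}
\item[(a)] $\alpha\in(0,1/2)$ is fixed;
\item[(b)] $\alpha\to0$ with $\log(1/\alpha)\le N^{1/6}$, and $\nu\rho(s)\ne1$ for almost every $s$.
\end{itemize}
We write $P_D(s)$ for the detection probability at arrival time $\lfloor sN\rfloor$.

\begin{theorem}\label{power}
For every admissible noise whose profile has finite Fisher information, the filter has false alarm probability at most $(1+o(1))\alpha$, and
\begin{equation}
\int_0^1\big[\Phi(A\rho(s)-z)-P_D(s)\big]_+\,ds\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{converse}
Take a noise as in Theorem~\ref{power}. Take any detector whose false alarm probability is at most $(1+o(1))\alpha$, uniformly over arrival times and admissible noises. The detector may know the profile. Then there is an admissible noise with the same profile for which
\begin{equation}
\int_0^1P_D(s)\,ds\le\int_0^1\Phi(A\rho(s)-z)\,ds+o(1).
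\end{equation}
\end{theorem}

So $A\rho(s)$ is the exact minimax SNR, and one filter attains it for all profiles. Regime (b) is the one needed for a search, since dividing $\alpha$ by the number of templates and arrival times controls the whole bank.

\section{Performance of the filter}

\subsection{False alarms}

The joint law of $B$ blocks separated by gaps $g$ is within $(B-1)\beta(g)$ of the product of their laws in total variation.\cite{yu} We may therefore take the blocks independent, at this cost in probability. By (i) their joint law is then unchanged when the sign of any block is reversed.

Such a reversal changes the sign of $U_j$ and leaves $D_j$ unchanged. It leaves all the weights in eq.~(\ref{rls}) unchanged. Hence, given the blocks up to their signs, $Z$ has exactly the law used in eq.~(\ref{test}), and $p\le\alpha$ has probability at most $\alpha$. This proves Theorem~\ref{fa}.

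Under (ii) and eq.~(\ref{tuning}) we have $B\beta(g)=o(e^{-N^{1/6}})$. This gives the first claim of Theorem~\ref{power}, and lets us treat the noise blocks as independent for the rest of this section.

\subsection{Tracking}

For any data, and $\varepsilon\le1$,
\begin{equation}\label{bounds}
|U_j|\le \frac{L}{\sqrt N},\quad |D_j|\le\kappa,\quad
\frac{\varepsilon\kappa}{\mu}\mathbf 1\le R_j\le\frac{2\kappa L}{\mu}\mathbf 1,\quad|\theta_j|\le\frac1\varepsilon .
\end{equation}
The squared SNR $\mathcal D^2/V$ is at least $2\mathcal D-V$. The following lemma bounds this quantity for every data sequence. Its proof is a discounted form of the ``be the leader'' argument.\cite{kv}

\begin{lemma}\label{regret}
Let $\theta_j^*$ be constant on each of $M$ runs of consecutive blocks, with $|\theta_j^*|\le\bar\theta\le1/\varepsilon$. Put $W=\sum_j[2\theta_j^*\cdot D_j-(\theta_j^*\cdot U_j)^2]$. Then
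\begin{equation}
2\mathcal D-V\ge W-\varepsilon\bar\theta^2-\frac{18\mu L^2}{\varepsilon^3}-\frac{8ML^2}{\mu\varepsilon^2N}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\mathcal E_j(\theta)=\theta^{\mathsf T}R_j\theta-2\theta\cdot r_j$ satisfies $\mathcal E_j=\lambda\mathcal E_{j-1}+c_j$ and is minimal at $\theta_j$. For a fixed $\theta^*$ let $G_j=\mathcal E_j(\theta^*)-\mathcal E_j(\theta_j)$. By eq.~(\ref{bounds}),
\[
0\le G_j=(\theta^*-\theta_j)^{\mathsf T}R_j(\theta^*-\theta_j)\le 8\kappa L/(\mu\varepsilon^2).
\]
Since $\mathcal E_{j-1}(\theta_j)\ge\mathcal E_{j-1}(\theta_{j-1})$, we have
\[
c_j(\theta_j)-c_j(\theta^*)\le\lambda G_{j-1}-G_j\le G_{j-1}-G_j .
\]
The sum over one run is therefore at most $8\kappa L/(\mu\varepsilon^2)$.

Next, eq.~(\ref{rls}) gives $R_j(\theta_j-\theta_{j-1})=-\frac12\nabla c_j(\theta_{j-1})$, and this vector has norm at most $3\kappa L/\varepsilon$. Thus $|\theta_j-\theta_{j-1}|\le3\mu L/\varepsilon^2$. By convexity, $c_j(\theta_{j-1})-c_j(\theta_j)\le18\kappa\mu L^2/\varepsilon^3$. We add these bounds and use $B\kappa\le1$ and $2\mathcal D-V\ge-\sum_jc_j(\theta_{j-1})$.
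\end{proof}

With the choice (\ref{tuning}), and $M$ and $\bar\theta$ fixed, all three error terms tend to zero. The last two bound the forgetting rate $\mu$ from above and from below.

\subsection{The best weights}

For smooth $F$ let $\Gamma_{F,t}(\omega)=\sum_k\mathsf E_t[\partial_kF]\cos k\omega$. Let $S_{F,t}$ be the density of the absolutely continuous part of the spectral measure of $F\circ T^n$ under $\mathsf P_t$.

\begin{lemma}\label{spec}
The density $\mathcal J_t$ exists and is positive almost everywhere. If $\mathsf P_t$ has finite variance and PSD $S_t$, then $\mathcal J_t\ge1/S_t$. For every $\delta>0$ there is a step function $t\mapsto F_t$, whose values are finite combinations of the $u_i$, such that
\begin{equation}\label{approx}
\int_0^2\!\!\int_{-\pi}^\pi\big|\mathcal J_t-2\Gamma_{F_t,t}+S_{F_t,t}\big|\,\frac{d\omega}{2\pi}\,dt\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
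By eq.~(\ref{score}) and stationarity, $\mathsf E_t[F\cdot\chi_t\circ T^k]=\mathsf E_t\partial_kF$. So the cross spectral measure of $F$ and $\chi_t$ has a trigonometric polynomial as density, with real part $\Gamma_{F,t}$. When $F\to\chi_t$ in $L^2$, these measures converge in total variation to the spectral measure of $\chi_t$. The latter therefore has a density.

It follows that $\mathcal J_t-2\Gamma_{F,t}+S_{F,t}$ is the density of the absolutely continuous part of the spectral measure of $\chi_t-F$. It is non negative, and its mean over $\omega$ is at most $\mathsf E_t(\chi_t-F)^2$. Rescaling $F$ gives $\mathcal J_tS_{F,t}\ge\Gamma_{F,t}^2$. The choice $F=\arctan y_0$ shows that $\mathcal J_t>0$. Smooth truncations of $F=y_0$ show that $\mathcal J_tS_t\ge1$.

By symmetry $\chi_t$ is odd, so it is a limit of rational combinations of the $u_i$. List these combinations, starting with zero. The minimum of $\mathsf E_t(\chi_t-F)^2$ over the first $M$ of them is at most $\mathsf E_t\chi_t^2$ and tends to zero as $M\to\infty$. Its integral over $t$ also tends to zero. Approximating by finite unions of intervals the sets on which each $F$ is the minimizer gives eq.~(\ref{approx}). As $\delta\to0$, the functions $\Gamma_{F_t,t}$ converge in $L^1$ to a version of $\mathcal J$ that is measurable in $(t,\omega)$.
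\end{proof}

Because $\omega'>0$, a change of variables gives, for any integrable $f$,
\begin{equation}\label{track}
\int_0^1\!\!\int_0^1|f(s+v,\omega(v))|\,dv\,ds\le\frac1{\min\omega'}\int_0^2\!\!\int_0^\pi|f(t,\omega)|\,d\omega\,dt .
\end{equation}
In particular $0<\rho(s)<\infty$ for almost every $s$. Fix $\delta$ and $F_t$ as in Lemma~\ref{spec}, and put
\begin{equation}
w(s)=\frac12\int_0^1a(v)^2\,\big(2\Gamma_{F_t,t}-S_{F_t,t}\big)(\omega(v))\Big|_{t=s+v}\,dv .
\end{equation}
Then $\int_0^1|w-\rho^2|\,ds\le C\delta$. Let $\theta_j^*$ be the coefficient vector of $F_t$ at the time when block $j$ starts. This is an allowed choice in Lemma~\ref{regret} for large $N$. From now on, convergence in probability refers to the noise and to a uniformly distributed $s$.

\begin{lemma}\label{limit}
In the absence of a signal, $W-w(s)\to0$ in probability.
\end{lemma}

\begin{proof}
The terms of $W$ are independent and $O(L^2/N)$, so its variance is $O(L^3/N)\to0$. Its mean is a sum over lags $k$ of expressions
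\begin{equation}\label{lag}
\sum_nh_nh_{n+k}\,\mathsf Ef(T^{n+\tau}y),
\end{equation}
where $f=2\partial_kF-F\cdot F\circ T^k$ and $F$ is the current value of $F_t$. Since $F$ is odd, $\mathsf EF(T^ny)=0$ for every $n$. By (ii), the sum (\ref{lag}) is then exponentially small in $|k|$, uniformly in $N$. The same bound holds for $\mathsf E_tf$. It is therefore enough to treat a fixed $k$.

Gaps and block edges exclude only $o(N)$ values of $n$, so we may sum over all $n$. With $v=n/N$, and apart from $O(1)$ terms at the ends,
\[
h_nh_{n+k}=\frac{a(v)^2}{2N}\Big[\cos k\omega(v)+\cos\big(2N\phi(v)+2\phi_0+k\omega(v)\big)\Big]+O(N^{-2}).
\]
By eq.~(\ref{profile}), the first cosine contributes $\frac12\int a^2\cos(k\omega)\,\mathsf E_{s+v}f\,dv$ in the limit. The sum of these limits over $k$ is $w(s)$.

For the second cosine we use van der Corput's bound.\cite{tit} If $\psi''$ lies between two positive constants times $1/N$, then $\sum e^{i\psi(n)}=O(\sqrt N)$ over any interval of length at most $N$. After partial summation, the second term has a Fourier transform that is uniformly $O(N^{-1/2})$. Its contribution to (\ref{lag}) is its correlation with a bounded sequence of length $2N$. By Parseval's identity, the squares of these contributions have sum $O(1)$ over all $\tau$. Their mean square over $s$ is thus $O(1/N)$.
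\end{proof}

\subsection{Detection probability}

We now add the signal, which also enters the adaptation. Primes denote quantities computed from $x$. Unprimed quantities are computed from the noise alone. The bounds on $u$ give
\[
|U_j'-U_j|\le A\kappa,\quad|D_j'-D_j|\le\frac{A\kappa}{\sqrt N},\quad|U_j'-U_j-AD_j|\le\frac{A^2\kappa}{2\sqrt N}.
\]
From $\theta_j'-\theta_j=(R_j')^{-1}[r_j'-r_j-(R_j'-R_j)\theta_j]$ and eq.~(\ref{bounds}) we get
\begin{equation}
|\theta_j'-\theta_j|\le\frac{3AL}{\varepsilon^2\sqrt N}.
\end{equation}
The vector $\theta'_{j-1}-\theta_{j-1}$ depends only on earlier blocks, and $U_j$ is symmetric. Hence $\sum_j(\theta'_{j-1}-\theta_{j-1})\cdot U_j$ is a martingale, with variance at most $9A^2L^3/(\varepsilon^4N)$. The remaining terms of $Z'-Z-A\mathcal D$ add up to at most $4A^2L/(\varepsilon^2\sqrt N)$. Also $|Z_j'-Z_j|\le4AL^2/(\varepsilon^2N)$, so
\[
|\sqrt{V'}-\sqrt V|\le4AL^{3/2}/(\varepsilon^2\sqrt N).
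\]
Since $A=\nu z=O(N^{1/12})$, these bounds give
\begin{equation}\label{shift}
Z'=Z+A\mathcal D+o_P(1),\qquad z\sqrt{V'}=z\sqrt V+o(1).
\end{equation}

All the $|Z_j|$ and $|Z'_j|$ are at most $\Delta=L/(\varepsilon\sqrt N)\to0$. We use the mean central limit theorem\cite{gold} in the following form. A sum $\sum\zeta_jZ_j$ can be coupled to $\sqrt V\mathcal N$, with $\mathcal N$ standard normal, so that the mean absolute difference is at most $\sum|Z_j|^3/V\le\Delta$. Conditioning on the noise blocks up to their signs, we obtain $Z=\sqrt V\mathcal N+o_P(1)$.

The same coupling bounds the threshold. In regime (a), with $\eta=\Delta^{1/3}$ and $N$ large,
\[
\mathrm{Prob}_\zeta\Big(\sum_j\zeta_jZ_j'\ge(1+\eta)z\sqrt{V'}+\eta\Big)\le\Phi(-(1+\eta)z)+\Delta/\eta\le\alpha .
\]
In regime (b) we use Hoeffding's inequality and $\sqrt{2\log(1/\alpha)}=(1+o(1))z$. In both regimes, by eq.~(\ref{shift}), a detection occurs whenever
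\begin{equation}\label{event}
\sqrt V\mathcal N+A\mathcal D-o_P(1)\ge(1+o(1))\,z\sqrt V .
\end{equation}

Consider the $s$ with $w(s)>\delta$, and put $\varrho=\sqrt{w(s)-\delta}$. By Lemmas~\ref{regret} and~\ref{limit}, outside an event of vanishing probability,
\[
A\mathcal D-o_P(1)\ge A(\varrho^2+V)/2\ge A\varrho\sqrt V .
\]
Then (\ref{event}) holds as soon as $\mathcal N\ge(1+o(1))z-A\varrho$. Thus
\[
P_D(s)\ge\Phi\big(A\varrho-(1+o(1))z\big)
\]
up to an error whose integral over $s$ tends to zero. As $\delta\to0$, the set where $w\le\delta$ has vanishing measure and $\varrho\to\rho$ in measure. This proves Theorem~\ref{power}.

\section{Optimality and rearranged noise}

To prove Theorem~\ref{converse} we shuffle short pieces of the given noise. This preserves the profile and destroys all the other information.

Fix an integer $\ell$. Divide $[0,2]$ into segments of length $1/\ell$, and divide the record into cells of $\ell$ samples. For cell $i$, draw a position $n_i$ uniformly among the samples of the segment in which the cell starts. Fill the cell with the $\ell$ samples beginning at $n_i$ of an independent copy of $y$. Then add independent white noise $\xi/\ell$, with $\xi$ standard normal.

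\subsection{The rearranged noise is admissible}

For every fixed choice of the positions, the new noise is symmetric. Its past and its future share at most one cell, so its coefficients $\beta(k)$ do not exceed those of $y$. It is therefore admissible.

Let $f$ be bounded and Lipschitz. For the new noise, the left side of eq.~(\ref{profile}) is a function of the positions. The windows that cross a cell boundary contribute $O(1/\ell)$. The others give a sum of independent terms, with variance $O(\ell/N)$. Its mean differs from the value for $y$ by $O(1/\ell)+o(1)$, the errors coming from the cell boundaries, the added noise and the last segment.

Countably many $f$ and $t$ determine the convergence in eq.~(\ref{profile}). So, when $\ell=\ell_N\to\infty$ slowly, there are sets of \emph{good} positions, with probability tending to one, such that every sequence of good choices has the profile $\mathsf P_t$.

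\subsection{The likelihood ratio}

Keep $\ell$ fixed and average over the positions. The cells are then independent. Cell $i$ has a density $q_i$ that is a convolution with a Gaussian. Its Fisher information matrix $J_i=\int\nabla q_i\nabla q_i^{\mathsf T}/q_i$ is at most $\ell^2\mathbf 1$. Let $h^{(i)}$ be the part of the shifted template in cell $i$, and put
\[
I_N(s)=\sum_ih^{(i)\mathsf T}J_ih^{(i)} .
\]

For a vector $b$ with $|b|\le1/\ell$, and a cell $Y$ with density $q_i$,
\[
\mathcal L=\frac{q_i(Y-b)}{q_i(Y)}=\mathsf E\big[e^{\ell b\cdot\xi-\ell^2|b|^2/2}\,\big|\,Y\big].
\]
By Jensen's inequality, $\mathcal L-1=\ell\,b\cdot\mathsf E[\xi|Y]+O_\ell(|b|^2)$ in $L^3$. Since $\ell\,\mathsf E[\xi|Y]=-\nabla q_i/q_i$, we obtain
\[
\mathsf E(\mathcal L-1)^2=b^{\mathsf T}J_ib+O_\ell(|b|^3),\qquad\mathsf E|\mathcal L-1|^3=O_\ell(|b|^3).
\]
For $|r|\le1/2$, the second order Taylor expansion of $\mathcal L^{1+r}$ at $1$ has remainder at most $C|\mathcal L-1|^3$ for all $\mathcal L\ge0$. Therefore
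\[
\mathsf E\mathcal L^{1+r}=1+\tfrac12r(1+r)\,b^{\mathsf T}J_ib+O_\ell(|b|^3).
\]
Take $b=Ah^{(i)}$ and multiply over the cells. With the signal present, the log likelihood ratio $\Lambda$ satisfies
\begin{equation}\label{mgf}
\log\mathsf E_A e^{r\Lambda}=\tfrac12r(1+r)A^2I_N(s)+O_\ell(A^3/\sqrt N),
\end{equation}
and the error tends to zero.

For every $k$, a test with false alarm probability $\alpha'$ has detection probability at most
\[
\alpha'e^k+\mathsf E_A(1-e^{k-\Lambda})_+ .
\]
We have $\alpha'\le(1+o(1))\alpha$, because this bound holds for each choice of the positions. Consider a subsequence on which $I_N(s)\to I$.

In regime (a), eq.~(\ref{mgf}) shows that $\Lambda$ is asymptotically normal, with mean $A^2I/2$ and variance $A^2I$. The choice $k=A\sqrt I\,z-A^2I/2$ bounds the limiting detection probability by $\Phi(A\sqrt I-z)$. In regime (b), taking $r$ of order $1/A$ shows that $\Lambda/z^2\to\nu^2I/2$ in probability. The choice $k=z^2/2$ shows that the detection probability tends to zero if $\nu^2I<1$.

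\subsection{The information of the rearranged noise}

It remains to compare $I_N(s)$ with $\rho(s)^2$. The density $q_i$ depends only on the segment. By eq.~(\ref{profile}), it converges pointwise, with its gradient, to a density $\bar q$. This is the density of $\ell$ consecutive samples under the segment average of $\mathsf P_t$, with the Gaussian noise added.

The matrices $J_i$ converge to the Fisher matrix $\bar J$ of $\bar q$. Indeed, let $\varphi$ be the Gaussian kernel. Then $|\nabla q_i|^2/q_i$ is at most the convolution of the unsmoothed law with $|\nabla\varphi|^2/\varphi$. These majorants converge pointwise and all have the same integral as their limit, so generalized dominated convergence applies.

Let $\bar\gamma_k$ be the segment average of $\gamma_k(t)$. Equation~(\ref{score}) and the Cauchy--Schwarz inequality give, for smooth $f$ and under $\bar q$,
\[
(\mathsf E\,b\cdot\nabla f)^2\le\mathsf Ef^2\sum_{k,l}b_kb_l\bar\gamma_{k-l}.
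\]
Maximizing over $f$ yields $b^{\mathsf T}\bar Jb\le\sum_{k,l} b_kb_l\bar\gamma_{k-l}$.

In a cell starting at $\tau+vN$, the template equals $N^{-1/2}a(v)\cos(\psi+k\omega(v))$ for some phase $\psi$, up to $O_\ell(N^{-3/2})$. The last quadratic form is then, up to $O_\ell(N^{-2})$,
\[
\frac{a(v)^2}{2N}\sum_{k,l}\bar\gamma_{k-l}\big[\cos(k-l)\omega(v)+\cos(2\psi+(k+l)\omega(v))\big].
\]
The first sum is $\ell\,\mathcal J^{(\ell)}_{s+v}(\omega(v))$, where $\mathcal J^{(\ell)}$ is $\mathcal J$ averaged over the segment in time and with the Fej\'er kernel of order $\ell$ in frequency. Summing along diagonals bounds the second sum by $\sum_{|k|<\ell}|\bar\gamma_k|/\sin\omega(v)$. Adding the cells, we find
\begin{align}
\limsup_N I_N(s)\le I^{(\ell)}(s):={}&\frac12\int_0^1a(v)^2\mathcal J^{(\ell)}_{s+v}(\omega(v))\,dv\nonumber\\
&+\frac C\ell\sum_{|k|<\ell}\int_0^2|\gamma_k(t)|\,dt .
\end{align}
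As $\ell\to\infty$, the last term vanishes by the Riemann--Lebesgue lemma and $|\gamma_k|\le\gamma_0$. Moreover $\mathcal J^{(\ell)}\to\mathcal J$ in $L^1$. By eq.~(\ref{track}), $I^{(\ell)}\to\rho^2$ in $L^1(ds)$.

Now average the detection probability over $s$ and over the positions. By Fatou's lemma, its upper limit for fixed $\ell$ is at most $\int\Phi(A\sqrt{I^{(\ell)}}-z)\,ds$ in regime (a). In regime (b) it is at most the measure of $\{\nu^2I^{(\ell)}\ge1\}$. Letting $\ell_N\to\infty$ slowly, the average is at most $\int\Phi(A\rho-z)\,ds+o(1)$ in both regimes. Good positions have probability $1-o(1)$, so some good choice satisfies the same bound. This proves Theorem~\ref{converse}.

\section{Comparison with whitening and non linearities}

We evaluate the limit in three cases. In the first two the noise is autoregressive, and a fixed whitening filter with response $H(\omega)$ turns it into residuals $e_n=\sigma_nw_n$, with $w_n$ independent and standard normal. These stable models satisfy (ii).\cite{pt,ms}

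For a slow modulation $\sigma_n=\sigma(n/N)$, with $\sigma$ continuous and positive, the profile is Gaussian and $\mathcal J_t=|H|^2/\sigma(t)^2$. The filter then performs as a Wiener filter that knows the instantaneous PSD.

For stationary ARCH noise,\cite{engle} let $\sigma_n^2=\sigma_*^2+be_{n-1}^2$ with $0<b<1$. Differentiating the log density gives the score of the residuals,
\[
\frac{w_n}{\sigma_n}+(1-w_{n+1}^2)\frac{be_n}{\sigma_{n+1}^2}.
\]
The two terms are martingale differences, uncorrelated with each other at all lags. Hence
\begin{equation}\label{arch}
\mathcal J(\omega)=|H(\omega)|^2\Big(\mathsf E\frac1{\sigma^2}+2b\,\mathsf E\frac{\sigma^2-\sigma_*^2}{\sigma^4}\Big).
\end{equation}
For the Wiener filter the bracket is replaced by $(1-b)/\sigma_*^2$. The gain is unbounded as $b\to1$, because $\sigma^2$ is dominated by the stationary solution at $b=1$, which is finite since $\mathsf E\log w^2<0$.

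Suppose instead that the residuals are multiplied by stationary weights $v_n$ computed from their past, such as an inverse running variance, and then correlated with the whitened template. Per unit energy of this template, the response is $\mathsf Ev$ and the variance is $\mathsf E[v^2\sigma^2]$. The bracket is replaced by $(\mathsf Ev)^2/\mathsf E[v^2\sigma^2]\le\mathsf E\sigma^{-2}$, with equality for $v_n=\sigma_n^{-2}$. Even exact knowledge of the variance therefore misses the second term of eq.~(\ref{arch}). That term is the information that the size of one residual carries about the signal in the previous one. Our filter recovers it without being told that the noise is ARCH.

Finally, let $y_n=\sigma_nw_n$, where $\sigma_n$ switches between two different values according to the binary digits of a normal number. This noise is Gaussian and non stationary at every step. Its profile has independent samples, whose density $q$ is the equal mixture of the two Gaussians. With bars denoting time averages,
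\begin{equation}
1\big/\,\overline{\sigma^2}\;<\;\mathcal J=\int\frac{q'^2}{q}\;<\;\overline{\sigma^{-2}} .
\end{equation}
The first inequality is strict because $q$ is not Gaussian. The second is strict because the score is the conditional mean of $w/\sigma$ given the sample, which does not determine $\sigma$. The left side belongs to the Wiener filter with the average PSD, and the right side to a detector that is told every $\sigma_n$. Theorems~\ref{power} and~\ref{converse} say that the middle value is exactly what can be guaranteed.

\section{Conclusions}

For the detection of a weak chirp, arbitrary non stationarities and unknown non linearities act through a single quantity, the Fisher spectrum of the time averaged noise. A least squares recursion with a forgetting factor, applied to non linear channels, reaches the corresponding SNR with a guaranteed false alarm probability. No detector can guarantee a higher one.

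The results need sign symmetry and short memory. The false alarm bound holds at every length and arrival time, while the sensitivity statements are asymptotic, have no rate, and concern averages over arrival times. The constants in eq.~(\ref{tuning}) were chosen for the proofs, and the filter has not been tested on detector data.

\end{document}
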